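# Positive measure for restricted projections: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon and Oh proved that a Borel set in $\mathbb R^n$ of dimension greater than $m$ projects onto a set of positive measure in almost every $m$-th osculating space of a non-degenerate curve. Their proof rests on the Bourgain–Demeter–Guth decoupling theorem and the Gan–Guo–Wang incidence theorem. We prove their theorem, including its $L^q$ form, using neither. Beyond basic real and Fourier analysis, we need only Frostman's lemma and van der Corput's estimate. The proof works for $C^n$ curves, gives an explicit $q$, and also yields the Gan–Guo–Wang dimension theorem.

## 1. Introduction

Fix integers $1\le m<n$ and a $C^n$ curve $\gamma:[0,1]\to\mathbb R^n$ with
$$\det[\gamma'(\theta),\dots,\gamma^{(n)}(\theta)]\ne0\qquad(0\le\theta\le1).$$
Let $\pi_\theta$ be the orthogonal projection onto $V_\theta=\operatorname{span}\{\gamma'(\theta),\dots,\gamma^{(m)}(\theta)\}$. Call a Borel measure $\mu$ on $\mathbb R^n$ *$\alpha$-Frostman* if it is supported in the closed unit ball and $\mu(B(x,\delta))\le\delta^\alpha$ for all $x$ and all $\delta>0$.

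**Theorem 1.**

(a) *Let $m<\alpha<n$, $p=8n^5/(\alpha-m)$ and $q=p/(p-1)\in(1,2)$. If $\mu$ is $\alpha$-Frostman, then $\pi_{\theta\#}\mu$ is absolutely continuous with respect to $\mathcal H^m|_{V_\theta}$ for almost every $\theta$, and*
$$\int_0^1\|\pi_{\theta\#}\mu\|_{L^q(V_\theta)}^q\,d\theta\le C_{\gamma,\alpha}\,\mu(\mathbb R^n).$$

(b) *If $E\subset\mathbb R^n$ is Borel and $\dim_{\mathrm H}E>m$, then $\mathcal H^m(\pi_\theta E)>0$ for almost every $\theta$.*

### Previous results

Part (b) is due to Marstrand [9] for $(n,m)=(2,1)$, to Gan, Guo, Guth, Harris, Maldague and Wang [3] for $(3,2)$, and to Harris [6] for $(3,1)$. In $\mathbb R^3$, better exponents $q$ and exceptional set bounds are known [5, 7]; we do not recover these.

For smooth curves and all $m<n$, Gan, Guo and Wang [4] proved that $\dim_{\mathrm H}\pi_\theta E=\min\{m,\dim_{\mathrm H}E\}$ for almost every $\theta$. Jeon and Oh [8, Theorems 1.1 and 1.2] then proved Theorem 1 for smooth curves, with an unspecified $q=q(\alpha)>1$.

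To my knowledge, [8] is the only previous proof of the general case. It splits $\mu$ into wave packets adapted to the multi-stage frequency decomposition of [4], and sorts them into good and bad packets. The bad packets are controlled by the incidence theorem of [4]. The good packets are controlled by pigeonholing and iterated use of the decoupling theorem of Bourgain, Demeter and Guth [1], on which [4] also depends.

### What is new

The contribution of this paper is the proof. It uses no result of [1], [4] or [8], and it has no wave packets, good–bad decomposition or dyadic pigeonholing. There are three steps.

1. Van der Corput's estimate and Hölder's inequality give an inequality between $L^p$ norms at three scales (Lemma 2). This replaces the decoupling theorem.
2. Iterating it with a fixed ratio of scales gives an $L^p$ smoothing estimate (Proposition 3). One explicit weight $\Phi(s)$ replaces the multi-stage decomposition.
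3. Theorem 1 follows by duality.

The $C^n$ hypothesis and the explicit $q$ are by-products. Section 6, which is not needed for Theorem 1, deduces the dimension theorem of [4] from the same estimate.

### Sources of the ideas

Lemma 2 is modelled on the classical Linnik–Karatsuba argument for Vinogradov's mean value theorem [12, Chapter 5]. Cook, Hughes, Li, Mudgal, Robert and Yung [2] translated that argument into non-sharp decoupling over non-Archimedean fields. We replace its transversality and solution-counting steps by the standard $TT^*$ restriction argument.

Approximating a cone by cylinders, one scale at a time, is an idea of Pramanik and Seeger [11]. Proposition 3 is a relative of the high-frequency estimate in [4, Section 2], which is derived there from [1]. Our indices $k,\ell$ play the role of the indices $m_i,n_i$ in [4, 8].

## 2. Notation and tools

Write $e(x)=e^{2\pi ix}$. The *spectrum* of a function is the support of its Fourier transform. We quote two textbook facts.

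**Frostman's lemma** [10, Theorem 8.8]. If $E$ is a Borel subset of the unit ball and $0<\alpha<\dim_{\mathrm H}E$, then some nonzero $\alpha$-Frostman measure has compact support contained in $E$.

**Van der Corput's estimate** [12, Theorem 7.3]. Let $\Gamma(u)=(u,u^2/2!,\dots,u^d/d!)$ and
$$\mathcal Eh(x)=\int_0^1h(u)\,e(x\cdot\Gamma(u))\,du\qquad(x\in\mathbb R^d).$$
Then $|\mathcal E1(x)|\le C_d(1+|x|)^{-1/d}$.

Throughout, $r=2n^2$. If $1\le d<n$, then $r/2>d^2$, so $\mathcal E1\in L^{r/2}(\mathbb R^d)$. Young's inequality gives
$$\|\mathcal E^*f\|_2^2=\langle f*\mathcal E1,f\rangle\le\|\mathcal E1\|_{r/2}\|f\|_{r'}^2.$$
By duality,
$$\|\mathcal Eh\|_{L^r(\mathbb R^d)}\le C_n\|h\|_{L^2[0,1]}.\tag{1}$$

We also use the following consequence of Hölder's inequality:
$$f=f*H\quad\Longrightarrow\quad|f|^p\le\|H\|_1^{p-1}\,\bigl(|f|^p*|H|\bigr).\tag{2}$$

A *family* is a continuous map $\theta\mapsto F_\theta$ from $[0,1]$ to the Schwartz space. For $1/s\in\mathbb N$, let $\mathcal P_s$ be the partition of $[0,1]$ into intervals of length $s$. Given a family and an exponent $p$, put
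$$F_I=\frac1{|I|}\int_IF_\theta\,d\theta,\qquad A(s)=s\sum_{I\in\mathcal P_s}\|F_I\|_p^p.$$
By Jensen's inequality, for every positive integer $K$,
$$A(s)\le A(s/K)\le\int_0^1\|F_\theta\|_p^p\,d\theta.\tag{3}$$

## 3. A three-scale inequality

**Lemma 2.** *Let $1\le d<n$, $\kappa=d(d+1)/2$, $p>r$ and $t=r/p$. Let $K\ge2$ be an integer and $(F_u)$ a family on $\mathbb R^n$. Suppose there is a linear surjection $\Lambda:\mathbb R^n\to\mathbb R^d$ such that*
$$|\Lambda\xi-\Gamma(u)|\le K^{-n}$$
*for all $u\in[0,1]$ and all $\xi$ in the spectrum of $F_u$. Then*
$$A(1)\le C_0\,\bigl(K^{-\kappa}A(K^{-1})\bigr)^{1-t}A(K^{-n})^t,$$
*where $C_0$ depends only on $n$ and $p$.*

*Proof.* Put $N=K^n$. Implicit constants in this proof depend only on $n$ and $p$.

A linear change of variables multiplies every $A(s)$ by the same number, so we may assume that $\Lambda$ is the projection onto the first $d$ coordinates. For each fixed $x''\in\mathbb R^{n-d}$, the function $F_u(\cdot,x'')$ then has spectrum within distance $1/N$ of $\Gamma(u)$. The inequality for these slices implies the lemma, by integrating in $x''$ and using Hölder's inequality. So we may assume that $F_u$ is a function on $\mathbb R^d$ with spectrum within distance $1/N$ of $\Gamma(u)$.

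Write $F=F_{[0,1]}$. Tile $\mathbb R^d$ by cubes $Q$ of side $N$, and put
$$w_Q(z)=\bigl(1+\operatorname{dist}(z,Q)/N\bigr)^{-d-1}.$$
Then $\sum_Qw_Q\lesssim1$ and $\int w_Q\lesssim N^d$. Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ on a ball $B(0,C)$, where $C$ is large in terms of $n$.

*Step 1: an $L^\infty$ bound on the cubes.* We claim that
$$\sum_Q\|F\|_{L^\infty(Q)}^p\lesssim K^{-\kappa}A(1/K).\tag{4}$$

Let $J=[v,v+1/K]\in\mathcal P_{1/K}$, and let $U$ be the matrix with columns $K^{-j}\Gamma^{(j)}(v)$, $1\le j\le d$. The matrix with columns $\Gamma^{(j)}(v)$ is triangular, with unit diagonal and bounded entries. Hence $\det U=K^{-\kappa}$ and $\|U^{-1}\|\lesssim N$.

Taylor's formula gives $\Gamma(v+u/K)=\Gamma(v)+U\Gamma(u)$, so the spectrum of $F_J$ lies in $\Gamma(v)+UB(0,C)$. Therefore $F_J=F_J*H$, where
$$H(x)=K^{-\kappa}e(x\cdot\Gamma(v))\,\varphi(U^{T}x).$$
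We have $\|H\|_1=\|\varphi\|_1$. Since $|U^Tx|\gtrsim|x|/N$, we also have $|H(x-z)|\lesssim K^{-\kappa}w_Q(z)$ for $x\in Q$. By (2),
$$\sum_Q\|F_J\|_{L^\infty(Q)}^p\lesssim K^{-\kappa}\sum_Q\int|F_J|^pw_Q\lesssim K^{-\kappa}\|F_J\|_p^p.$$
Since $|F|^p\le K^{-1}\sum_J|F_J|^p$, this proves (4).

*Step 2: an $L^r$ bound on the cubes.* We claim that
$$\sum_Q\|F\|_{L^r(Q)}^p\lesssim A(1/N).\tag{5}$$

For $u\in I\in\mathcal P_{1/N}$, put $h_z(u)=F_I(z)$. Then
$$F(x)=\int_0^1h_x(u)\,du,\qquad\int\|h_z\|_{L^p[0,1]}^p\,dz=A(1/N).$$
For $u\in I$, the spectrum of $F_I$ lies in $B(\Gamma(u),C/N)$, so
$$h_x(u)=N^{-d}\int\varphi\Bigl(\frac{x-z}N\Bigr)e\bigl((x-z)\cdot\Gamma(u)\bigr)h_z(u)\,dz.$$
Integrating in $u$, we get
$$|F(x)|\lesssim N^{-d}\int w_Q(z)\,|\mathcal Eh_z(x-z)|\,dz\qquad(x\in Q).$$
Apply Minkowski's inequality and (1), and then Hölder's inequality:
$$\|F\|_{L^r(Q)}^p\lesssim\Bigl(N^{-d}\int w_Q(z)\|h_z\|_2\,dz\Bigr)^p\lesssim N^{-d}\int w_Q(z)\|h_z\|_p^p\,dz.$$
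Summing over $Q$ and discarding the factor $N^{-d}$ proves (5).

*Step 3.* Since $p-r=p(1-t)$ and $r=pt$,
$$\int_Q|F|^p\le\bigl(\|F\|_{L^\infty(Q)}^p\bigr)^{1-t}\bigl(\|F\|_{L^r(Q)}^p\bigr)^t.$$
Sum over $Q$, and use Hölder's inequality, (4) and (5). ∎

## 4. The smoothing estimate

For $c\in\mathbb R^m$, let $R_c=\max\{1,|c_1|,\dots,|c_m|\}$. Given $L\ge2$, define
$$\Omega_c(\theta)=\Bigl\{\sum_{i=1}^m\lambda_i\gamma^{(i)}(\theta)+\eta\ :\ |\lambda_i-c_i|\le\frac{|c_i|}L+2,\ \ |\eta|\le1\Bigr\}.$$

**Proposition 3.** *Let $0<\varepsilon\le n$ and $p=4n^5/\varepsilon$. There are constants $L\ge2$ and $C$, depending only on $n,m,\gamma,\varepsilon$, with the following property. If $c\in\mathbb R^m$ and $(F_\theta)$ is a family on $\mathbb R^n$ such that each $F_\theta$ has spectrum in $\Omega_c(\theta)$, then*
$$\Bigl\|\int_0^1F_\theta\,d\theta\Bigr\|_p^p\le C\,R_c^{-(n-m)+\varepsilon}\int_0^1\|F_\theta\|_p^p\,d\theta.$$

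*Proof.* Note that $p>r$, and that $t=r/p$ satisfies $n^3t=\varepsilon/2$. Choose an integer $K\ge2$ with $C_0\le K^{\varepsilon/2}$. Then put $L=C_1K^n$, where $C_1\ge1$ depends only on $n$ and $\gamma$ and is fixed in Step 3. A *scale* is a number $s\in\{1,K^{-1},K^{-2},\dots\}$.

*Step 1: a weight.* Define
$$M(s)=\max_{1\le i\le m}|c_i|s^{-i},\qquad\Phi(s)=\prod_{j=m+1}^n\max\{1,M(s)s^j\}.$$
Then $\Phi(1)=R_c^{n-m}$, and $\Phi(s)=1$ when $s\le1/R_c$. Our aim is to show that
$$D(s)=\Phi(s)A(s)$$
is controlled by its values at smaller scales.

Suppose $\Phi(s)>1$. Choose $k\le m$ with $M(s)=|c_k|s^{-k}$, and let $\ell$ be the largest $j\le n$ with $M(s)s^j>1$. Then $\ell>m$. Put
$$d=\ell-k\in\{1,\dots,n-1\},\qquad\kappa=d(d+1)/2.$$
These numbers depend on $s$.

The factors of $\Phi(s)$ with $j>\ell$ equal $1$. For $m<j\le\ell$,
$$M(s)s^j=K^{j-k}|c_k|(s/K)^{j-k}\le K^{j-k}M(s/K)(s/K)^j.$$
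Since $\sum_{j=m+1}^\ell(j-k)\le\kappa$, it follows that
$$\Phi(s)\le K^\kappa\,\Phi(s/K).\tag{6}$$
In particular, $\Phi(s)\le K^{n^2}\Phi(s/K)$ at every scale, the case $\Phi(s)=1$ being trivial. Together with (3), this gives
$$\Phi(s)\le K^{n^3}\Phi(s/K^n),\qquad D(s)\le K^{n^2}D(s/K).\tag{7}$$

*Step 2: regular scales.* Call a scale $s$ *regular* if:

- (i) $|\gamma^{(n)}(\theta)-\gamma^{(n)}(\theta')|\le1/L$ whenever $|\theta-\theta'|\le s$;
- (ii) whenever $i\ne i'$ and $c_ic_{i'}\neq0$, the ratio of $|c_i|s^{-i}$ to $|c_{i'}|s^{-i'}$ lies outside $[1/L,L]$;
- (iii) whenever $i\le m<j\le n$, the number $|c_i|s^{j-i}$ lies outside $[1,L]$.

Condition (i) fails at only finitely many scales and does not involve $c$. Each quantity in (ii) and (iii) is a constant times a nonzero integer power of $s$, so it lies in $[1/L,L]$ for at most $1+2\log_KL$ scales. Hence the number of irregular scales is at most some $n_0$ that is independent of $c$.

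*Step 3: the gain at a regular scale.* We claim that if $s$ is regular and $\Phi(s)>1$, then
$$D(s)\le K^\varepsilon\max\{D(s/K),D(s/K^n)\}.\tag{8}$$
In this step, the constants in $O(\cdot)$ depend only on $n$ and $\gamma$.

Write $M=M(s)$, and take $k,\ell,d,\kappa$ from Step 1. By (ii) and (iii),
$$|c_i|\le Ms^i/L\quad(i\ne k),\qquad Ms^j\ge Ms^\ell>L\quad(j\le\ell).\tag{9}$$

Fix $I=[\theta_0,\theta_0+s]\in\mathcal P_s$, and write $\theta=\theta_0+su$ with $0\le u\le1$. Let $[\xi]_j$ be the $j$-th coordinate of $\xi\in\mathbb R^n$ in the basis $\gamma'(\theta_0),\dots,\gamma^{(n)}(\theta_0)$. By non-degeneracy and compactness, $[\xi]_j=O(|\xi|)$.

For $i\le m$, Taylor's formula and (i) give
$$\gamma^{(i)}(\theta)=\sum_{j=i}^n\frac{(su)^{j-i}}{(j-i)!}\gamma^{(j)}(\theta_0)+O(s^{n-i}/L).\tag{10}$$
In particular, $[\gamma^{(i)}(\theta)]_j=O(s^{j-i})$ for all $1\le j\le n$.

By the first part of (9), every $\xi\in\Omega_c(\theta)$ has the form
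$$\xi=c_k\gamma^{(k)}(\theta)+\sum_{i=1}^mO(Ms^i/L)\,\gamma^{(i)}(\theta)+O(1).$$
So for $k<j\le\ell$, (10) gives
$$[\xi]_j=c_ks^{j-k}\frac{u^{j-k}}{(j-k)!}+O(Ms^j/L)+O(1).$$
Divide by $c_ks^{j-k}$, whose modulus is $Ms^j>L$. We find that the linear surjection
$$\Lambda\xi=\Bigl(\frac{[\xi]_j}{c_ks^{j-k}}\Bigr)_{j=k+1}^{\ell}\in\mathbb R^d,$$
which does not depend on $u$, satisfies $\Lambda\xi=\Gamma(u)+O(1/L)$. Fix $C_1$ so large that this error is at most $K^{-n}$.

Lemma 2 now applies to the family $u\mapsto F_{\theta_0+su}$. Average its conclusion over $I\in\mathcal P_s$ and use Hölder's inequality:
$$A(s)\le C_0\bigl(K^{-\kappa}A(s/K)\bigr)^{1-t}A(s/K^n)^t.$$
By (6) and (7),
$$\Phi(s)\le\bigl(K^\kappa\Phi(s/K)\bigr)^{1-t}\bigl(K^{n^3}\Phi(s/K^n)\bigr)^t.$$
When we multiply these two inequalities, the powers $K^{\pm\kappa}$ cancel:
$$D(s)\le C_0K^{n^3t}D(s/K)^{1-t}D(s/K^n)^t.$$
Since $C_0K^{n^3t}\le K^\varepsilon$, this proves (8).

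*Step 4: iteration.* Start at $s=1$. As long as $\Phi(s)>1$, pass to a smaller scale, using (8) if $s$ is regular and the second inequality in (7) otherwise.

Each step starts from a different scale greater than $1/R_c$. So there are at most $1+\log_KR_c$ steps, and at most $n_0$ of them are irregular. We stop at a scale $s_*$ with $\Phi(s_*)=1$. Thus
$$R_c^{n-m}A(1)=D(1)\le K^{n^2n_0}(KR_c)^\varepsilon A(s_*),$$
and (3) completes the proof. ∎

## 5. Proof of Theorem 1

For now, let $\mu$ be $\alpha$-Frostman with any $0<\alpha<n$, and let $\varepsilon,p,L$ be as in Proposition 3. Put $q=p/(p-1)$. Implicit constants may depend on $n,m,\gamma,\alpha,\varepsilon$.

Define
$$P_\theta x=\bigl(x\cdot\gamma'(\theta),\dots,x\cdot\gamma^{(m)}(\theta)\bigr),\qquad\nu_\theta=P_{\theta\#}\mu.$$
We have $P_\theta=P_\theta\pi_\theta$, and the isomorphisms $P_\theta:V_\theta\to\mathbb R^m$ and their inverses are uniformly bounded. So it suffices to prove the theorem with $P_\theta$ in place of $\pi_\theta$.

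For a family $g=(g_\theta)$ on $\mathbb R^m$, write
$$Tg(x)=\int_0^1g_\theta(P_\theta x)\,d\theta,\qquad\|g\|_p^p=\int_0^1\|g_\theta\|_p^p\,d\theta.$$

**A partition of unity.** Let $\rho=1+1/L$ and $\mathcal C=\{0\}\cup\{\pm\rho^j:j\ge1\}$. Take a smooth even function $\psi_0:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-\rho,\rho]$. For $a\in\mathcal C\setminus\{0\}$, put
$$\psi_a(\lambda)=\bigl(\psi_0(\lambda/a)-\psi_0(\rho\lambda/a)\bigr)\mathbf 1_{\{\lambda/a>0\}}.$$
The functions $\psi_a$, $a\in\mathcal C$, are smooth and nonnegative, and they sum to $1$. Each is supported where $|\lambda-a|\le|a|/L+2$. Those with $a\neq0$ are dilates of a single function, so $\|\psi_a^\vee\|_1\lesssim1$.

For $c\in\mathcal C^m$, define the family $g^c$ by
$$\widehat{g^c_\theta}(\lambda)=\widehat{g_\theta}(\lambda)\prod_{i=1}^m\psi_{c_i}(\lambda_i).$$
Then $\|g^c_\theta\|_p\lesssim\|g_\theta\|_p$. Also $g=\sum_cg^c$, with bounded convergence because $\sum_c|g_\theta^c|\le\|\widehat{g_\theta}\|_1$. Finally,
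$$\#\{c\in\mathcal C^m:R_c\le R\}\lesssim(\log R)^m\qquad(R\ge2).\tag{11}$$

**The estimate for one piece.** We claim that
$$\int|Tg^c|\,d\mu\lesssim R_c^{(m-\alpha+\varepsilon)/p}\,\mu(\mathbb R^n)^{1/q}\,\|g\|_p.\tag{12}$$

Fix a Schwartz function $\chi$ on $\mathbb R^n$ with spectrum in the unit ball and with $|\chi|\ge1$ on the unit ball. Put
$$F_\theta(x)=\chi(x)\,g^c_\theta(P_\theta x),\qquad F=\int_0^1F_\theta\,d\theta=\chi\,Tg^c.$$
Since $\lambda\cdot P_\theta x=x\cdot\sum_i\lambda_i\gamma^{(i)}(\theta)$, the spectrum of $F_\theta$ lies in $\Omega_c(\theta)$. Integrating first along $V_\theta^\perp$ shows that $\|F_\theta\|_p\lesssim\|g_\theta^c\|_p$. So Proposition 3 gives
$$\|F\|_p^p\lesssim R_c^{m-n+\varepsilon}\|g\|_p^p.$$

The spectrum of $F$ lies in a ball of radius $O(R_c)$ about the origin. Hence $F=F*H$, where $H(x)=R_c^n\varphi(R_cx)$ for a fixed Schwartz function $\varphi$ on $\mathbb R^n$. Summing the Frostman condition over dyadic annuli gives $\int|H(x-z)|\,d\mu(x)\lesssim R_c^{n-\alpha}$ for every $z$. By (2),
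$$\int|Tg^c|^p\,d\mu\le\int|F|^p\,d\mu\lesssim R_c^{n-\alpha}\|F\|_p^p\lesssim R_c^{m-\alpha+\varepsilon}\|g\|_p^p.$$
Hölder's inequality now gives (12).

**Proof of (a).** Let $\alpha>m$ and take $\varepsilon=(\alpha-m)/2$, so that $p=8n^5/(\alpha-m)$. The exponent of $R_c$ in (12) is negative, so by (11) we can sum over $c$:
$$\Bigl|\int_0^1\!\!\int g_\theta\,d\nu_\theta\,d\theta\Bigr|=\Bigl|\int Tg\,d\mu\Bigr|\lesssim\mu(\mathbb R^n)^{1/q}\|g\|_p.$$
This holds in particular for every smooth compactly supported $g$ on $[0,1]\times\mathbb R^m$. By $L^p$–$L^q$ duality, the measure $d\nu_\theta(y)\,d\theta$ has a density $f(\theta,y)$ with $\|f\|_q^q\lesssim\mu(\mathbb R^n)$.

For each box $S\subset\mathbb R^m$ with rational vertices, it follows that $\nu_\theta(S)=\int_Sf(\theta,y)\,dy$ for almost every $\theta$. There are countably many such boxes, so $d\nu_\theta=f(\theta,y)\,dy$ for almost every $\theta$. This proves (a).

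**Proof of (b).** After passing to a bounded subset and dilating, we may assume that $E$ lies in the unit ball. Choose $m<\alpha<\dim_{\mathrm H}E$ and a nonzero $\alpha$-Frostman measure $\mu$ with compact support in $E$. The compact set $\pi_\theta(\operatorname{supp}\mu)\subset\pi_\theta E$ carries the nonzero measure $\pi_{\theta\#}\mu$. By (a), it has positive $\mathcal H^m$ measure for almost every $\theta$. ∎

## 6. The dimension theorem

**Corollary 4** (Gan–Guo–Wang [4], for smooth curves). *For every Borel set $E\subset\mathbb R^n$, we have $\dim_{\mathrm H}\pi_\theta E=\min\{m,\dim_{\mathrm H}E\}$ for almost every $\theta$.*

*Proof.* Only the lower bound needs proof, and we may assume that $E$ lies in the unit ball and has positive dimension. Let $0<4\varepsilon<\alpha<\min\{m,\dim_{\mathrm H}E\}$. Take a nonzero $\alpha$-Frostman measure $\mu$ with compact support in $E$, and use the notation of Section 5.

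Fix an even Schwartz function $\zeta\ge0$ on $\mathbb R^m$ with compact spectrum and with $\zeta\ge1$ on the unit ball. For dyadic $\delta<1$, put $\zeta_\delta(y)=\delta^{-m}\zeta(y/\delta)$.

Apply (12) to the family $(g_\theta*\zeta_\delta)$. Only indices with $R_c\lesssim1/\delta$ contribute, so (11) and duality give
$$\int_0^1\|\nu_\theta*\zeta_\delta\|_q^q\,d\theta\lesssim\delta^{-q(m-\alpha+2\varepsilon)/p}.$$
Multiply by $\delta^{q(m-\alpha+3\varepsilon)/p}$ and sum over $\delta$. For almost every $\theta$, we obtain
$$\|\nu_\theta*\zeta_\delta\|_q\le C_\theta\,\delta^{-(m-\alpha+3\varepsilon)/p}\qquad\text{for all dyadic }\delta<1.$$

Fix such a $\theta$ and put $b=\alpha-4\varepsilon$. Let $W_\delta$ be a union of at most $\delta^{-b}$ balls of radius $\delta$, and let $W_\delta'$ be the union of the doubled balls. Then
$$\nu_\theta(W_\delta)\lesssim\int_{W_\delta'}\nu_\theta*\zeta_\delta\le|W_\delta'|^{1/p}\|\nu_\theta*\zeta_\delta\|_q\lesssim C_\theta\,\delta^{\varepsilon/p}.$$
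For every $\delta_0>0$, a set of dimension less than $b$ can be covered by a union $\bigcup_{\delta\le\delta_0}W_\delta$ of this kind, so it is $\nu_\theta$-null. Hence $\dim_{\mathrm H}P_\theta E\ge\alpha-4\varepsilon$ for almost every $\theta$. Let $\varepsilon\to0$ and $\alpha\to\min\{m,\dim_{\mathrm H}E\}$ along sequences. ∎
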